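\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{{\bf x}}
\newcommand{\br}{{\bf r}}
\newcommand{\bK}{{\bf K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Quantum kinetic theory without the rotating wave approximation:
Conservation laws and an $H$-theorem for a condensate coupled to a
nonequilibrium vapor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trapped condensate is coupled to a depleted vapor by a master equation
which does not use the rotating wave approximation. The equation has
Lindblad form, conserves atom number and energy exactly, and obeys an
exact $H$-theorem however far the vapor is from equilibrium. This
extends both the kinetic theory of Gardiner and Zoller, which needs the
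rotating wave approximation, and the recent nonsecular master equations
with detailed balance, which need a thermal bath.
\end{abstract}

\maketitle

\section{Introduction}

A trapped Bose gas at finite temperature has two very different parts.
The low-lying modes contain the condensate and call for a quantum
mechanical treatment, while the other atoms form a vapor which obeys the
Uehling-Uhlenbeck equation \cite{UU}. Gardiner and Zoller built their
quantum kinetic theory on this division. They first treated the vapor as
a bath of fixed temperature and chemical potential \cite{QKIII}. In
Ref.~\cite{QKV}, which we call QKV, they coupled a master equation for
the low-lying ``condensate band'' to a kinetic equation for the vapor,
which could then be depleted and driven out of equilibrium.

The coupling terms of QKV rely on the rotating wave, or secular,
approximation, which discards the interference between transitions of
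different frequency. This is justified when the frequencies differ by
much more than the damping rates, a condition which the dense spectrum of
an interacting band does not meet. Yet it is this approximation which
gives the theory its Lindblad form \cite{Lindblad}, its energy
conservation and its Gibbs stationary state. Even then, QKV obtains the
last two only after neglecting level shifts and residual mean fields.

Other theories of the Bose gas avoid the approximation by treating the
low-lying modes less completely. Zaremba, Nikuni and Griffin \cite{ZNG}
use a mean field. The stochastic Gross-Pitaevskii equations
\cite{Stoof,SPGPE} use a classical field, and Proukakis, Rigopoulos and
Soto \cite{Proukakis} have coupled the full form of these to a Boltzmann
equation.

In the general theory of open systems, nonsecular Lindblad equations were
found in Refs.~\cite{PERLind,NR}. Their thermodynamics has been studied
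by grouping nearby frequencies \cite{cluster} and by perturbation theory
\cite{Soret,Boubakour}. The strongest results use the
Kubo-Martin-Schwinger (KMS) form of detailed balance \cite{FU,CKG,DLL}.
Scandi and Alhambra \cite{SA} derived such an equation microscopically,
and Pei and Chen \cite{PC} have recently obtained one which is accurate
to second order in the coupling. These equations are built on the Gibbs
state at the temperature of the bath, and their second law is Spohn's
inequality \cite{Spohn} for that state. A depleted vapor has no
temperature, so they do not apply to it. The thermodynamically consistent
theories of an evolving environment known to us are either secular
\cite{Riera,MM} or not of Lindblad form \cite{Ottinger}.

In this paper we show that neither the rotating wave approximation nor a
thermal vapor is needed. The rest of this introduction explains the idea
and lists the results. We set $\hbar=k_B=1$.

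\subsection{Interfering collisions}

Suppose that a collision can take either the energy $\nu$ or the energy
$\nu'$ from the condensate band. The two alternatives change the vapor in
different ways. If their interference is kept, the master equation
contains a cross term, and we must decide which change of the vapor goes
with it. Let $a$ and $a'$ be the entropies gained by the vapor in the two
cases. We assign the fraction
\begin{equation}\label{rule}
\theta(a,a')=\frac{e^{-a/2}}{e^{-a/2}+e^{-a'/2}}
\end{equation}
of the cross term to the first alternative and the rest to the second,
and we use the same fractions in the loss terms of the master equation.
For a thermal vapor this reproduces the coherent correction of Chen,
Kastoryano and Gily\'en \cite{CKG}. The rule itself refers to no
temperature and no stationary state.

\subsection{Summary of results}

Our starting point is that of the time-dependent local equilibrium theory
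of QKV: a Gaussian, locally homogeneous vapor, coupled to the condensate
band in the Born and Markov approximations. From it we obtain the coupled
equations (\ref{ME}) and (\ref{BE}), which have the following properties.

\smallskip\noindent
{\bf 1. Positivity and conservation.} The master equation has Lindblad
form at each instant. Number and energy are exactly conserved, with
self-consistent time-dependent mean fields included.

\smallskip\noindent
{\bf 2. $H$-theorem.} The von Neumann entropy of the condensate band plus
the Bose entropy of the vapor never decreases. The entropy produced by
the coupling is the explicit sum of squares (\ref{SOS}). This is the
central result.

\smallskip\noindent
{\bf 3. Equilibrium.} The nonrotating stationary solutions of full rank
are precisely those in which the condensate band is in its interacting
Gibbs state and the vapor has the Bose-Einstein distribution, at the same
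temperature and chemical potential.

\smallskip\noindent
{\bf 4. Necessity.} No other rule for sharing the cross terms gives both
energy conservation and the $H$-theorem. Equal sharing fails, and so does
the KMS rule with any temperature assigned to the vapor.

\smallskip\noindent
{\bf 5. Accuracy.} For a vapor described by the occupations of energy
shells, the level shifts can also be kept without losing properties 1 and
2. The coupled nonlinear equations then follow the complete Born-Markov
equations on the kinetic time scale. The error is of second order in the
coupling, with a constant which does not depend on the condensate-band
Hamiltonian.

\section{Description of the two bands}

\subsection{Condensate band and vapor}

We consider bosons of mass $m$ in a trap $V_T(\bx)$, with the interaction
$u\delta(\bx-\bx')$. We choose a smooth confining reference potential
$V_0(\bx)$, such as the effective potential of QKV, and write the field
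as $\phi+\psi$. The part $\phi$ contains the eigenfunctions of
$-\nabla^2/2m+V_0$ with energy below $E_R$. The number $N_C$ of atoms in
these modes is cut off at the total number of atoms, so the condensate
band has a finite-dimensional state space. Its density operator is $\rho$.

The vapor has a distribution $f(z)$, where $z=(\bx,\bK)$, on the region
\begin{equation}
R=\{K^2/2m+V_0(\bx)>E_R\},\qquad dz=d^3\bx\,d^3\bK/(2\pi)^3 .
\end{equation}
The densities of the two bands are $n_C=\Tr\rho\,\phi^\dagger\phi$ and
$n=\int f\,d^3\bK/(2\pi)^3$.

\subsection{Number, energy and entropy}

Let $H_0$ be the part of the Hamiltonian which contains only $\phi$,
including its quartic term. We define
\begin{align}
N&=\Tr\rho N_C+\int f\,dz,\\
E&=\Tr\rho H_0+\int\Big(\frac{K^2}{2m}+V_T\Big)f\,dz
 +u\int(n^2+2nn_C)\,d^3\bx,\\
S&=-\Tr\rho\ln\rho+\int\big[(1+f)\ln(1+f)-f\ln f\big]dz .
\end{align}
The derivatives which we shall need are
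\begin{equation}\label{derivs}
H=\frac{\delta E}{\delta\rho}=H_0+2u\!\int\! n\,\phi^\dagger\phi\,d^3\bx,
\qquad
\eps=\frac{\delta E}{\delta f}=\frac{K^2}{2m}+V,
\qquad
y=\frac{\delta S}{\delta f}=\ln\frac{1+f}{f},
\end{equation}
where $V=V_T+2u(n+n_C)$. Thus $H$ and $V$ are the effective Hamiltonian
and potential of QKV, taken at the instantaneous densities.

We take $f$ to be positive, bounded, rapidly decreasing, continuously
differentiable, and smooth in $\bK$. The potential $V$ and the
$\bK$-derivatives of $y$ are to grow at most polynomially.

\subsection{Families of collisions}\label{families}

Once the mean fields are removed, the coupling between the bands is a sum
of four terms $\int d^3\bx\,[Z^\dagger(\bx)O(\bx)+{\rm h.c.}]$, with
\begin{equation}\label{types}
\begin{array}{l|c|c|c|c}
\text{process}&Z^\dagger&O&c&q\\ \hline
\text{growth}&:\!\psi^\dagger\psi^\dagger\psi\!:&u\phi&2&1\\
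\text{scattering}&:\!\psi^\dagger\psi\!:&u(\phi^\dagger\phi-n_C)&2&0\\
\text{pair}&\psi^\dagger\psi^\dagger&\tfrac12u\phi\phi&2&2\\
\text{single atom}&\psi^\dagger&
u\phi^\dagger\phi\phi+(V_T+2un-V_0)\phi&1&1
\end{array}
\end{equation}
The colons denote Wick ordering in the state of the vapor, which makes
the four processes uncorrelated. The operator $O$ removes $q$ atoms from
the condensate band. The weight $c$ counts Wick contractions. For
scattering, where the Hermitian conjugate doubles the coupling, it is
half of the resulting factor 4; the other half goes to the reverse
process.

A collision at $\br$ creates or destroys vapor atoms with momenta
$\bK_l$, one for each field in $Z^\dagger$. Atom 1 is always a created
atom. For any function $\chi(z)$ we write
\begin{equation}
\Delta\chi=\sum_{\rm created}\chi(\br,\bK_l)
-\sum_{\rm destroyed}\chi(\br,\bK_l),
\end{equation}
so that $\Delta1=q$. The Bose factor is
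$W^+=\prod_{\rm created}(1+f)\prod_{\rm destroyed}f$, and that of the
reverse collision, $W^-$, has $f$ and $1+f$ interchanged. The entropy
gained by the vapor is
\begin{equation}
a=\Delta y=\ln(W^+/W^-).
\end{equation}

A {\em family} $\xi$ consists of all collisions of one type with the same
$\br$, the same direction of $\bK_1$ and the same remaining momenta. Its
members differ only in $|\bK_1|$, and we label them by the energy
transfer $\omega=\Delta\eps$. The measure factorizes as
\begin{equation}
d^3\br\prod_l\frac{d^3\bK_l}{(2\pi)^3}=g\,d\omega\,d\xi,
\qquad g=\frac{K_1^2}{(2\pi)^3\,\partial\eps/\partial K_1}.
\end{equation}

Two smooth functions express the finite resolution of the phase space
description, which in QKV is supplied by wavelets.

\smallskip\noindent
1. A Gaussian window $w$, with $\int w^2\,d^3\bx=1$, has a width large
compared with the thermal wavelength and small compared with the scale of
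variation of the vapor.

\smallskip\noindent
2. A Schwartz function $\eta(z)\ge0$ rounds the band edge over one phase
space cell and cuts off the pseudopotential. It vanishes outside $R$,
near the boundary of $R$, and for very small $|\bK|$. It is positive for
all large $|\bK|$, and equals one in the rest of the region where
collisions occur.

\smallskip
Each collision then acts on the condensate band through the operator
\begin{equation}\label{B}
B(\omega)=\sqrt{2\pi c\,g\,W^+}\;\prod_l\eta(\br,\bK_l)
\int d^3\bx\,w(\bx-\br)\,e^{-i\Delta\bK\cdot\bx}\,O(\bx).
\end{equation}
The label $\xi$ is suppressed, and $B(\omega)=0$ if the family has no
member with transfer $\omega$. Each family has a reverse, for which
\begin{equation}\label{reverse}
\bar B(-\omega)=e^{-a(\omega)/2}B(\omega)^\dagger,\qquad
\overline{\Delta\chi}(-\omega)=-\Delta\chi(\omega).
\end{equation}
The symbol $\int d\xi$ will include the sum over types and over both
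directions, while $\int_+d\xi$ includes the forward families only.

\section{Derivation of the master equation}

\subsection{The Born-Markov equations}

For a locally homogeneous Gaussian vapor, Wick's theorem gives each
forward process the correlation function
\begin{equation}\label{corr}
c\int d^3\br\,w(\bx-\br)w(\bx'-\br)
\int\prod_l\frac{\eta(\br,\bK_l)^2\,d^3\bK_l}{(2\pi)^3}\;
W^+e^{i\Delta\bK\cdot(\bx-\bx')-i\Delta\eps\,t}.
\end{equation}
QKV evaluates $f$ at the midpoint of $\bx$ and $\bx'$. Our windowed form
agrees with this to leading order in gradients, and is manifestly a
positive kernel.

Second-order perturbation theory multiplies (\ref{corr}) by
$[O(\bx',-t)\rho,O^\dagger(\bx)]$, where $O$ evolves under $H$, and
integrates over $\bx$, $\bx'$ and $t>0$. Let $\Pi_e$ be the spectral
projectors of $H$, and let
\begin{equation}
[X]_\nu=\sum_{e'-e=\nu}\Pi_eX\Pi_{e'}
\end{equation}
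be the part of an operator $X$ which lowers the energy by $\nu$. The time
integral gives $\pi\delta^p(\omega-\nu)$, where
$\delta^p(\omega)=\delta(\omega)-(i/\pi){\rm P}/\omega$. The contribution
to $\dot\rho$ is therefore
\begin{equation}\label{DB}
\cD_B\rho=\frac12\int d\xi\int d\omega\sum_\nu\delta^p(\omega-\nu)
\Big([B(\omega)]_\nu\,\rho\,B(\omega)^\dagger
-B(\omega)^\dagger[B(\omega)]_\nu\,\rho\Big)+{\rm h.c.}
\end{equation}
In the first term the additive vapor observable $\int\chi f\,dz$ has been
changed by $\Delta\chi$, and in the second it is unchanged. Its rate of
change is thus $\Tr\rho J_B[\chi]$, with
\begin{equation}\label{JB}
J_B[\chi]=\frac12\int d\xi\int d\omega\sum_\nu\delta^p(\omega-\nu)\,
\Delta\chi(\omega)\,B(\omega)^\dagger[B(\omega)]_\nu+{\rm h.c.}
\end{equation}
The rotating wave approximation would now replace $B(\omega)^\dagger$ by
$([B(\omega)]_\nu)^\dagger$.

\subsection{Master equation terms}

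Instead we define, for each family,
\begin{equation}
B_\nu=[B(\nu)]_\nu,\qquad a_\nu=a(\nu),\qquad
\Delta_\nu\chi=\Delta\chi(\nu),\qquad
\theta_{\nu\nu'}=\theta(a_\nu,a_{\nu'}),
\end{equation}
with $\theta$ given by (\ref{rule}). Note that
$\theta_{\nu\nu'}+\theta_{\nu'\nu}=1$.

\subsubsection{Condensate band}

The master equation is
\begin{gather}\label{ME}
\dot\rho=-i[H,\rho]+\cD\rho,\qquad
\cD\rho=\int d\xi\,\big(L\rho L^\dagger-G\rho-\rho G^\dagger\big),\\
\label{LG}
L=\sum_\nu B_\nu,\qquad
G=\sum_{\nu\nu'}\theta_{\nu\nu'}B_\nu^\dagger B_{\nu'} .
\end{gather}
Since $G+G^\dagger=L^\dagger L$, this has Lindblad form, with jump
operators $L$. Each family also contributes the Hamiltonian
\begin{equation}\label{tanh}
\frac{G-G^\dagger}{2i}=\frac i2\sum_{\nu\nu'}
\tanh\Big(\frac{a_\nu-a_{\nu'}}4\Big)B_\nu^\dagger B_{\nu'} .
\end{equation}

The eigenstates of $H$ are not needed to construct these operators. If
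$B(\omega)=\int dt\,e^{-i\omega t}\hat B(t)$, then
$L=\int dt\,e^{iHt}\hat B(t)e^{-iHt}$, as in Ref.~\cite{NR}. This
involves the motion under $H$ only for the duration of a collision.
Appendix~\ref{AppA} gives a similar representation of the other terms.

\subsubsection{Vapor}

The equation for the vapor is most simply written with a test function
$\chi$:
\begin{gather}\label{BE}
\int\chi\,\Big(\frac{\partial f}{\partial t}+\{f,\eps\}-\cC[f]\Big)dz
=\Tr\rho J[\chi],\\
\label{J}
J[\chi]=\int d\xi\sum_{\nu\nu'}
\big(\theta_{\nu\nu'}\Delta_\nu\chi+\theta_{\nu'\nu}\Delta_{\nu'}\chi\big)
B_\nu^\dagger B_{\nu'} .
\end{gather}
Here $\{f,\eps\}=(\bK/m)\cdot\nabla_\bx f-\nabla V\cdot\nabla_\bK f$. The
Uehling-Uhlenbeck term, with all four atoms in $R$, is
\begin{align}
\cC[f]={}&\frac{2u^2}{(2\pi)^5}\int d^3\bK_2\,d^3\bK_3\,d^3\bK_4\,
\delta(\bK+\bK_2-\bK_3-\bK_4)\,\delta(\eps+\eps_2-\eps_3-\eps_4)
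\nonumber\\
&\times\big[(1+f)(1+f_2)f_3f_4-ff_2(1+f_3)(1+f_4)\big].
\end{align}

As QKV points out, the flow crosses the fixed boundary of $R$ when
$V\ne V_0$. Its normal velocity is proportional to
$\bK\cdot\nabla(V-V_0)$. Wherever this is nonzero, we close the equation
with the reflecting condition
\begin{equation}\label{bc}
f(\bx,\bK)=f(\bx,-\bK)\quad\text{on the boundary of }R .
\end{equation}
Transfer between the bands by the mean field is then left to the
single-atom process in (\ref{types}).

\subsection{Equivalence to the Born-Markov equations}\label{equiv}

Write $\cL_H=-i[H,\cdot\,]$. In Appendix~\ref{AppA} we prove the exact
identities
\begin{equation}\label{ident}
\cD_B=\cD-i[\Lambda,\cdot\,]+[\cL_H,\cM],\qquad
J_B[\chi]=J[\chi]+i\big[H,Y[\chi]\big].
\end{equation}
Here $\Lambda$ is the Hermitian level shift arising from the principal
value integrals. The norms of the superoperator $\cM$ and the operator
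$Y[\chi]$ have bounds of the form (collision rate)$\times$(collision
duration), and these bounds do not depend on $H$.

The last term in each identity is a total time derivative along the
Hamiltonian motion. It is removed to leading order by the small change of
variables
\begin{equation}\label{dress}
\rho\to\rho+\cM\rho,\qquad
\int\chi f\,dz\to\int\chi f\,dz-\Tr\rho Y[\chi].
\end{equation}
No condition on the level spacing is involved. Following QKV, we omit
$\Lambda$ for the present. It is restored in Sect.~\ref{ergodic}, where
(\ref{ident}) is turned into an error bound.

\section{Conservation laws and the $H$-theorem}\label{laws}

\subsection{Terms which act within one band}

The term $-i[H,\rho]$ changes none of $N$, $E$ and $S$.

The flow in the vapor has zero divergence, so for any decaying function
$F(f,\eps)$ the integral $\int\{F,\eps\}dz$ is a flux through the
boundary. The normal velocity there is odd in $\bK$, while $F$ is even by
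(\ref{bc}), and the flux vanishes. Taking $F$ to be $f$, $\eps f$ and the
entropy density, we see that the flow does not contribute to $\dot N$,
$\dot E$ or $\dot S$.

The usual symmetrization of the Uehling-Uhlenbeck term gives
$\int\cC\,dz=\int\eps\,\cC\,dz=0$ and
$\sigma_{\rm UU}\equiv\int y\,\cC\,dz\ge0$. Equality holds only if
$y+y_2=y_3+y_4$ in every allowed collision.

\subsection{Number and energy}

Let $A$ be any operator for which $[A,B_\nu]=-d_\nu B_\nu$, with real
$d_\nu$. Moving $A$ to the middle of each product gives
\begin{equation}
AB_\nu^\dagger B_{\nu'}=B_\nu^\dagger(A+d_\nu)B_{\nu'},\qquad
B_\nu^\dagger B_{\nu'}A=B_\nu^\dagger(A+d_{\nu'})B_{\nu'} .
\end{equation}
Since $G^\dagger=\sum\theta_{\nu'\nu}B_\nu^\dagger B_{\nu'}$ and the two
fractions add to one,
\begin{equation}\label{balance}
L^\dagger AL-AG-G^\dagger A
=-\sum_{\nu\nu'}\big(\theta_{\nu\nu'}d_\nu+\theta_{\nu'\nu}d_{\nu'}\big)
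B_\nu^\dagger B_{\nu'} .
\end{equation}
For $A=N_C$ we have $d_\nu=\Delta_\nu1$, and for $A=H$ we have
$d_\nu=\nu=\Delta_\nu\eps$. Comparing with (\ref{J}) and using
(\ref{derivs}), we obtain
\begin{equation}
\dot N=\Tr N_C\cD\rho+\Tr\rho J[1]=0,\qquad
\dot E=\Tr H\cD\rho+\Tr\rho J[\eps]=0 .
\end{equation}

\subsection{Entropy}

We have $\dot S=\sigma_{\rm UU}+\sigma$, where
\begin{equation}\label{sigma}
\sigma=-\Tr\big[(\cD\rho)\ln\rho\big]+\Tr\rho J[y].
\end{equation}
Suppose first that the eigenvalues $p_i$ of $\rho$ are all positive, and
let $B_\nu^{ij}$ denote matrix elements in its eigenbasis. For a given
pair $i,j$ define
\begin{equation}
s_\nu=a_\nu+\ln(p_j/p_i),\qquad v_\nu=e^{-s_\nu/2}.
\end{equation}
Thus $s_\nu$ is the total entropy produced when the collision $\nu$ takes
$j$ to $i$. The factor $p_j/p_i$ cancels from (\ref{rule}), so that
$\theta_{\nu\nu'}=v_\nu/(v_\nu+v_{\nu'})$.

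\subsubsection{Reduction to a quadratic form}

One family contributes $\sum_{ij}p_j|L^{ij}|^2\ln(p_j/p_i)$ to the first
term of (\ref{sigma}). Adding its contribution to the second term gives
\begin{equation}\label{fwd}
\sum_{ij}p_j\sum_{\nu\nu'}(B_\nu^{ij})^*B_{\nu'}^{ij}\,
\big(\theta_{\nu\nu'}s_\nu+\theta_{\nu'\nu}s_{\nu'}\big).
\end{equation}
For the reverse family we use the same formula with $i$ and $j$
interchanged. By (\ref{reverse}), each $s_\nu$ changes sign and the two
fractions are interchanged. The weight $p_j$ becomes
$p_ie^{-(a_\nu+a_{\nu'})/2}=p_jv_\nu v_{\nu'}$. The product of matrix
elements is conjugated, which has no effect because its coefficient is
symmetric in $\nu,\nu'$. Hence
\begin{equation}
\sigma=\int_+d\xi\sum_{ij}p_j\sum_{\nu\nu'}
(B_\nu^{ij})^*B_{\nu'}^{ij}\,\kappa(s_\nu,s_{\nu'}),
\end{equation}
with
\begin{equation}\label{kappa}
\kappa(s,s')=\frac{vs+v's'-vv'(v's+vs')}{v+v'}
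=\frac{vs\,(1-v'^2)+v's'\,(1-v^2)}{v+v'} .
\end{equation}
The diagonal value $\kappa(s,s)=s(1-e^{-s})$ is Boltzmann's expression,
and is all that survives in the rotating wave approximation. We must show
that the whole kernel is positive semidefinite.

\subsubsection{Positivity}

We use the elementary identities
\begin{equation}
s=-\ln v^2=\int_0^\infty\frac{(1-v^2)\,d\zeta}{(1+\zeta)(v^2+\zeta)},
\qquad
\frac{v}{v^2+\zeta}+\frac{v'}{v'^2+\zeta}
=\frac{(v+v')(vv'+\zeta)}{(v^2+\zeta)(v'^2+\zeta)} .
\end{equation}
The second is familiar from the theory of anti-L\"owner matrices
\cite{Audenaert}. When they are inserted in (\ref{kappa}), the
denominator $v+v'$ cancels, leaving
\begin{equation}
\kappa(s,s')=\int_0^\infty\frac{d\zeta}{1+\zeta}\,(vv'+\zeta)\,
\frac{1-v^2}{v^2+\zeta}\;\frac{1-v'^2}{v'^2+\zeta}.
\end{equation}
The entropy production is therefore
\begin{equation}\label{SOS}
\sigma=\int_+d\xi\sum_{ij}p_j\int_0^\infty\frac{d\zeta}{1+\zeta}
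\Bigg\{\bigg|\sum_\nu\frac{v_\nu(1-v_\nu^2)}{v_\nu^2+\zeta}B_\nu^{ij}\bigg|^2
+\zeta\,\bigg|\sum_\nu\frac{1-v_\nu^2}{v_\nu^2+\zeta}B_\nu^{ij}\bigg|^2\Bigg\}
\ \ge\ 0 .
\end{equation}
This proves that $\dot S\ge0$. Nothing has been assumed about the real
numbers $a_\nu$, about the operators $B_\nu$, or about $[\rho,H]$.

If $\rho$ has zero eigenvalues, we regard (\ref{ME}) as a linear equation
with the coefficients of the given solution, and add a small multiple of
the identity to the initial state. The normalized state then stays
positive definite, so (\ref{SOS}) applies to it. Integrating
(\ref{sigma}) over time and removing the added term shows that $S$ is
nondecreasing in this case too.

\section{Interpretation of the master equation}

\subsection{Stationary solutions}\label{stat}

If $H$ and $\eps$ are self-consistent, the pair
\begin{equation}\label{gibbs}
\rho\propto e^{-\beta(H-\mu N_C)},\qquad
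f=\frac1{e^{\beta(\eps-\mu)}-1}
\end{equation}
is exactly stationary. Conversely, every stationary solution with
$\rho>0$ is of this form, provided that $V$ has no axis of continuous
rotational symmetry. If there is such an axis, the same is true of the
solutions in which the vapor carries no current. The proof, which uses
the case of equality in (\ref{SOS}), is in Appendix~\ref{AppB}. The
operator $H$ here contains the full quartic interaction of the condensate
band.

\subsection{Necessity of the sharing rule}\label{necessity}

Let us keep the jump operators $L$, but allow other fractions in $G$ and
$J$. They may be complex, and may depend on $\nu,\nu',a_\nu,a_{\nu'}$ in
any way. We test them on a single family and its reverse, with a lower
level $|0\rangle$, upper levels $|k\rangle$ of distinct energies $\nu_k$,
and $B_k=|0\rangle\langle k|$. For the forward family
\begin{equation}
G=\sum_{kl}\theta_{kl}|k\rangle\langle l|,\qquad
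J[\chi]=\sum_{kl}\big(\theta'_{kl}\Delta_k\chi
+(1-\theta'_{kl})\Delta_l\chi\big)|k\rangle\langle l| .
\end{equation}
The reverse family has no cross terms in $G$ or $J$. Conservation of the
trace requires $\theta_{kl}+\theta_{lk}^*=1$. The calculation leading to
(\ref{balance}) then shows that conservation of energy requires
$\theta'_{kl}=\theta_{kl}$ for $k\ne l$.

Let $\rho_*\propto|0\rangle\langle0|+\sum_ke^{-a_k}|k\rangle\langle k|$.
The same calculation with $A=-\ln\rho_*$ and $d_k=a_k$ gives
$\sigma=-\Tr[(\cD\rho)(\ln\rho-\ln\rho_*)]$. For the state
$\rho\propto\exp(\ln\rho_*+\delta\,\cD\rho_*)$ this is
\begin{equation}
\sigma=-\delta\,\Tr(\cD\rho_*)^2+O(\delta^2).
\end{equation}
The entropy therefore decreases for some states unless $\cD\rho_*=0$. Now
\begin{equation}
\langle k|\cD\rho_*|l\rangle\propto
e^{-(a_k+a_l)/2}-\theta_{kl}e^{-a_l}-(1-\theta_{kl})e^{-a_k},
\end{equation}
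and for $a_k\ne a_l$ this vanishes only if
$\theta_{kl}=\theta(a_k,a_l)$. The value at $a_k=a_l$ follows by
continuity.

Thus equal sharing, $\theta=1/2$, violates the $H$-theorem. The KMS
choice $\theta(\beta\nu,\beta\nu')$ violates it for {\em every} $\beta$
when there are three levels whose $a_k$ are distinct and do not lie on a
straight line as a function of $\nu_k$.

\subsection{Relationship to other master equations}

\noindent
1. If the terms with $\nu\ne\nu'$ are deleted, we recover the coupling
terms of QKV in the time-dependent local equilibrium approximation. The
differences are the smoothing by $w$ and $\eta$, and the pair process and
mean-field corrections included in (\ref{types}).

\smallskip\noindent
2. If the vapor is held in equilibrium, then $a_\nu=\beta(\nu-q\mu)$, and
(\ref{tanh}) is the coherent term of Refs.~\cite{CKG,DLL}. The generator
then has KMS detailed balance, and $\sigma\ge0$ is Spohn's inequality.

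\smallskip\noindent
3. Spohn's argument does not extend to a general vapor. It would need a
reference state with $[\ln\rho_*,B_\nu]=a_\nu B_\nu$, as in
Sect.~\ref{necessity}. Such a state exists only if the $a_\nu$, with
appropriate signs, add to zero around every closed loop of transitions.
For scattering transitions with $\nu_1+\nu_2=\nu_3$ this means
$a(\nu_1)+a(\nu_2)=a(\nu_3)$, which a nonthermal vapor does not normally
satisfy. Equation (\ref{SOS}) needs no such condition.

\subsection{Validity of the method}

\noindent
1. The Born, Markov, Gaussian and local approximations leading to
(\ref{DB}) and (\ref{JB}) are physical assumptions, as in QKV. The
boundary condition (\ref{bc}) is a choice of closure. Our error bound is
relative to the Born-Markov equations, and is not a bound on the distance
from the unitary dynamics.

\smallskip\noindent
2. The results of Sect.~\ref{laws} are properties of the right-hand sides
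of the equations at any regular state. We have not proved that solutions
remain regular, or $f$ positive, for all time. In particular the
single-atom term is concentrated on energy surfaces, as it is in QKV, and
has to be coarse grained in practice. The proofs for the coupling terms
use only the test functions $1$, $\eps$ and $y$, so they hold in any
discretization which contains these three. One is given in the next
section.

\smallskip\noindent
3. The vapor is described by its mean occupations, whereas QKV also gives
a linear equation for their fluctuations. Such an equation cannot be made
nonsecular in the same way \cite{Dann,Soret}. Indeed, suppose that a
finite-dimensional Lindblad generator $\cL$ for both bands, with jump
operators $F$, never lowers the entropy and conserves the sum
$H_{\rm tot}$ of the two band Hamiltonians. Then $\cL1=0$ and
$\cL^\dagger H_{\rm tot}=0$, so that
$0=\Tr\cL^\dagger(H_{\rm tot}^2)
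=\sum_F\Tr\,[H_{\rm tot},F]^\dagger[H_{\rm tot},F]$.
Every jump between two vapor configurations is then an eigenoperator of
$H$, which is the rotating wave form.

\section{Ergodic approximation for the vapor}\label{ergodic}

Calculations of condensate growth commonly take $f$ to depend on energy
alone \cite{growth}. With a finite number of energy shells the equations
become ordinary differential equations, and we can control their
solutions.

\subsection{Equations of motion with level shifts}

We hold the mean fields at fixed values, so that $H$, $\eps$ and the
operators $O$ are fixed. Here $H$ may be any Hermitian operator which
commutes with $N_C$. We take $\eta$ to have compact support. The vapor
has $M$ shells, with energies $\eps_k$, numbers of states $g_k$ and
occupations $f_k$. The integrals over the vapor in $N$, $E$ and $S$
become sums with weights $g_k$.

Choose smoothed triangular functions $\chi_k(\eps)\ge0$ which satisfy
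\begin{equation}
\sum_k\chi_k=1,\qquad\sum_k\eps_k\chi_k=\eps
\end{equation}
on an energy interval containing the support of $\eta$. In the collision
terms we use $y=\sum_ky_k\chi_k$, where $y_k=\ln(1+1/f_k)$. For
collisions within the vapor we allow any discretization $\cC_k$ which is
locally Lipschitz in the occupations and shell energies and has the
standard properties
\begin{equation}
\sum_k\cC_k=\sum_k\eps_k\cC_k=0,\qquad\sum_ky_k\cC_k\ge0,
\end{equation}
with equality only if $y_k$ is an affine function of $\eps_k$.

We multiply all collision terms by a parameter $\lambda$, which stands
for the square of the coupling. The Born-Markov equations, including
their principal value parts, are
\begin{equation}\label{ergB}
\dot\rho=-i[H,\rho]+\lambda\cD_B\rho,\qquad
g_k\dot f_k=\lambda\big(\Tr\rho J_B[\chi_k]+\cC_k\big).
\end{equation}

To keep the level shift, we count it as part of the energy:
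\begin{equation}
E_\lambda=\Tr\rho\big(H+\lambda\Lambda[f]\big)+\sum_kg_k\eps_kf_k .
\end{equation}
As in (\ref{derivs}), its derivatives define
\begin{equation}
\tilde H=H+\lambda\Lambda,\qquad
\tilde\eps_k=\eps_k+\frac{\lambda}{g_k}
\Tr\rho\,\frac{\partial\Lambda}{\partial f_k},\qquad
\tilde\eps=\sum_k\tilde\eps_k\chi_k .
\end{equation}
For small $\lambda$ the function $\tilde\eps$ still increases with
$|\bK|$ on the support of $\eta$, so the families can be constructed from
it. Using a tilde for terms built from $\tilde H$ and $\tilde\eps$, our
equations are
\begin{equation}\label{ergN}
\dot\rho=-i[\tilde H,\rho]+\lambda\tilde\cD\rho,\qquad
g_k\dot f_k=\lambda\big(\Tr\rho\tilde J[\chi_k]+\tilde\cC_k\big).
\end{equation}
The functions $1$, $\tilde\eps$ and $y$ are linear combinations of the
$\chi_k$, so the proofs of Sect.~\ref{laws} apply unchanged. Equations
(\ref{ergN}) conserve $N$ and $E_\lambda$ exactly, and never decrease $S$.

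\subsection{Accuracy}

Fix $T>0$ and a compact set ${\cal K}\subset(0,\infty)^M$. There are
constants $\lambda_0>0$ and $C$, {\em independent of $H$}, with the
following property. Let $\lambda<\lambda_0$, and let $(\rho,f)$ be a
solution of (\ref{ergN}) with $f(t)\in{\cal K}$ for
$0\le t\le T/\lambda$. Then the solution $(\rho^B,f^B)$ of (\ref{ergB})
with the same initial values exists on this interval, and
\begin{equation}\label{bound}
\|\rho(t)-\rho^B(t)\|_1+\sum_k|f_k(t)-f^B_k(t)|\le C\lambda .
\end{equation}
The proof is in Appendix~\ref{AppA}. Since $\dot f=O(\lambda)$, the
condition on $f$ can be met for any positive initial occupations, with
some $T>0$ independent of $H$ and $\lambda$. The interval is long enough
for changes of order one in the vapor.

The constants do depend on the norms of the coupling operators, and thus
on the number of atoms. Unlike the result of Ref.~\cite{PC} for a rapidly
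relaxing system in a fixed thermal bath, the bound is not uniform in $T$.

The rotating wave equations obey no bound like (\ref{bound}). To see
this, take two upper levels and
$B(\omega)=b(\omega)\,|0\rangle(\langle1|+\langle2|)$, and let
$\nu_1-\nu_2\to0$ at fixed $\lambda$. The state
$(|1\rangle-|2\rangle)/\sqrt2$ becomes stationary under both (\ref{ergB})
and (\ref{ergN}). In the rotating wave approximation it decays at the
full rate $\lambda|b(\nu_1)|^2$.

\subsection{Return to equilibrium}

Omit the level shifts, and suppose that only multiples of the identity
commute with all the $B_\nu$ and $B_\nu^\dagger$. Then an equilibrium
state (\ref{gibbs}) with $\beta>0$ attracts every nearby state with the
same $N$ and $E$.

To prove this, note that $N$ and $E$ are now linear in $(\rho,f)$, while
$S$ is strictly concave. A state of the form (\ref{gibbs}) is a critical
point of $S$ at fixed $N$ and $E$, and is thus the unique maximum.
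Suppose that $\dot S=0$ at a nearby state. Then
$y_k=\beta'(\eps_k-\mu')$ with $\beta'>0$, so the $a_\nu$ of each family
are distinct. By the argument of Appendix~\ref{AppB}, $\rho$ is the Gibbs
state with parameters $\beta'$ and $\mu'$, and the state is therefore the
maximum itself. Hence $S$ is a strict Lyapunov function, and the
equilibrium is asymptotically stable.

\section{Conclusion}

Equations (\ref{ME}) and (\ref{BE}) describe a fully quantum mechanical
condensate band and an evolving vapor, with no restriction on the level
spacing of the first or on the departure from equilibrium of the second.
They keep the positivity, conservation laws and equilibrium state for
which the rotating wave approximation was needed in QKV, and they obey an
$H$-theorem. These properties come from the sharing rule (\ref{rule}),
which is in turn fixed by them.

The proof of (\ref{SOS}) uses only the relation (\ref{reverse}) between a
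process and its reverse, and the fact that $a$ is the entropy gained by
the reservoir. It therefore applies to other kinetic reservoirs as well,
such as a nonequilibrium gas of phonons, photons or fermions. The global
behavior of the spatially inhomogeneous equations remains an open problem.

\appendix

\section{Comparison with the Born-Markov equations}\label{AppA}

The idea of removing nonresonant differences between master equations by
a change of variables was used by Nathan and Rudner \cite{NR}, and
matching at resonance is also the basis of Ref.~\cite{PC}. Here it is
applied to both of the coupled equations.

\subsection{Symbols}

Write $B(\omega)=\sum_\alpha b_\alpha(\xi,\omega)O_\alpha$, where the
$O_\alpha$ are a fixed finite set of monomials in the mode operators of
the condensate band. By our assumptions on $\eta$, $y$ and $V$, the
$b_\alpha$ are Schwartz functions of $\omega$, and they and their
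$\omega$-derivatives decrease rapidly in $\xi$.

A matrix function
$T(\omega,\omega')=\int e^{i\omega t-i\omega't'}\,\hat T(dt,dt')$
will be called a {\em regular symbol} if $\hat T$ is a measure with
$\int(1+|t|+|t'|)\,|\hat T|<\infty$. It defines an operator and a
superoperator,
\begin{align}
{\rm Op}(T)&=\sum_{\alpha\alpha'\nu\nu'}T_{\alpha\alpha'}(\nu,\nu')\,
([O_\alpha]_\nu)^\dagger[O_{\alpha'}]_{\nu'}
=\sum_{\alpha\alpha'}\int\hat T_{\alpha\alpha'}(dt,dt')\,
O_\alpha(t)^\dagger O_{\alpha'}(t'),\\
{\rm Gain}(T)\rho&=\sum_{\alpha\alpha'}\int\hat T_{\alpha\alpha'}(dt,dt')\,
O_{\alpha'}(t')\,\rho\,O_\alpha(t)^\dagger ,
\end{align}
where $O(t)=e^{iHt}Oe^{-iHt}$. We need two properties.

\smallskip\noindent
1. Their norms are at most
$\sum\|O_\alpha\|\,\|O_{\alpha'}\|\int|\hat T_{\alpha\alpha'}|$, where
superoperators are measured in the norm induced by the trace norm.
Changing $H$ to $H'$ changes $O(t)$ by at most
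$2|t|\,\|O\|\,\|H-H'\|$. Both objects are therefore bounded and Lipschitz
in $H$, with constants independent of $H$.

\smallskip\noindent
2. Suppose that $T(\omega,\omega)=0$. Subtracting $T(\omega',\omega')$
from $T(\omega,\omega')$ gives $T=i(\omega-\omega')T_1$, where
\begin{equation}
T_1(\omega,\omega')=\int\hat T(dt,dt')\int_0^td\tau\,
e^{i\omega\tau-i\omega'(\tau-t+t')} .
\end{equation}
Hence $\int|\hat T_1|\le\int|t|\,|\hat T|$, and the norm bound applies to
$T_1$. Since $[H,[O]_\nu]=-\nu[O]_\nu$,
\begin{equation}\label{cob}
{\rm Op}(T)=i[H,{\rm Op}(T_1)],\qquad
{\rm Gain}(T)=-[\cL_H,{\rm Gain}(T_1)].
\end{equation}
The second identity also holds if Gain is replaced by left or right
multiplication by Op.

\subsection{Proof of the identities (\ref{ident})}

Define the Hermitian matrix
$\gamma_{\alpha\alpha'}(\omega)=\int d\xi\,b_\alpha^*(\omega)b_{\alpha'}(\omega)$,
and
\begin{equation}
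\Gamma(\nu)=\frac12\int d\omega\,\delta^p(\omega-\nu)\gamma(\omega)
=\int_0^\infty\!dt\,e^{i\nu t}\int\frac{d\omega}{2\pi}\,
e^{-i\omega t}\gamma(\omega)
=\tfrac12\gamma(\nu)+i\Omega(\nu),
\end{equation}
with $\Omega$ Hermitian. Define $\gamma^\chi$ and $\Gamma^\chi$ in the
same way, with an extra factor $\Delta\chi(\omega)$ under the $\xi$
integral. The test function $\chi$ is smooth in $\bK$, with polynomially
bounded derivatives. The level shift is
\begin{equation}
\Lambda={\rm Op}(\bar\Omega),\qquad
\bar\Omega(\omega,\omega')=\tfrac12[\Omega(\omega)+\Omega(\omega')].
\end{equation}
It is Hermitian, and it commutes with $N_C$ because each $B(\omega)$
changes $N_C$ by a definite amount.

Write
$\langle h\rangle_{\alpha\alpha'}=\int d\xi\,h\,b_\alpha^*(\omega)b_{\alpha'}(\omega')$
and $\theta=\theta(a(\omega),a(\omega'))$. From (\ref{DB}), (\ref{JB}),
(\ref{LG}) and (\ref{J}) we read off the symbols
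\begin{equation*}
\begin{array}{l|c|c|c}
&\cD_B,\ J_B&\cD-i[\Lambda,\cdot\,],\ J&\text{both, at }\omega=\omega'\\ \hline
\text{gain}&\Gamma(\omega')+\Gamma(\omega)^\dagger&\langle1\rangle&\gamma\\
\text{left factor}&-\Gamma(\omega')&-\langle\theta\rangle-i\bar\Omega
 &-\tfrac12\gamma-i\Omega\\
\text{right factor}&-\Gamma(\omega)^\dagger&-\langle1-\theta\rangle+i\bar\Omega
 &-\tfrac12\gamma+i\Omega\\
\text{vapor}&\Gamma^\chi(\omega')+\Gamma^\chi(\omega)^\dagger&
\langle\theta\Delta\chi(\omega)+(1-\theta)\Delta\chi(\omega')\rangle
 &\gamma^\chi
\end{array}
\end{equation*}
All of these are regular. The brackets are Schwartz functions of two
variables, since $\theta$ and $\Delta\chi$ have polynomially bounded
derivatives. The functions $\Gamma$ and $\Gamma^\chi$ are one-sided
Fourier transforms of Schwartz functions.

In each row the two symbols agree at $\omega=\omega'$. Applying
(\ref{cob}) to their differences gives (\ref{ident}), with $\cM$ and $Y$
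bounded by the first time moments of those differences.

\subsection{Proof of the bound (\ref{bound})}

Let $X=(\rho,f)$, with the norm used in (\ref{bound}). We work in the set
where $\rho$ is Hermitian, $\|\rho\|_1\le2$, and $f$ lies in a compact
convex neighborhood of ${\cal K}$ within $(0,\infty)^M$. Define
$\cL X=(\cL_H\rho,0)$, which generates isometries, and
\begin{align}
F_B(X)&=\big(\cD_B\rho,\ \ g_k^{-1}(\Tr\rho J_B[\chi_k]+\cC_k)\big),\\
F(X)&=\big(\cD\rho-i[\Lambda,\rho],\ \ g_k^{-1}(\Tr\rho J[\chi_k]+\cC_k)\big),\\
P(X)&=\big(\cM\rho,\ \ -g_k^{-1}\Tr\rho Y[\chi_k]\big).
\end{align}
The $b_\alpha$ now have compact support, and depend smoothly on the $f_k$
and on the shell energies. By properties 1 and 2, the maps $F_B$ and $F$
are bounded and Lipschitz, and $P$ is bounded with bounded derivative
$P'$. These and all subsequent constants are independent of $H$.

Because $\tilde H-H$ and $\tilde\eps_k-\eps_k$ are $O(\lambda)$, property
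1 shows that a solution of (\ref{ergN}) satisfies
\begin{equation}\label{common}
\dot X=\cL X+\lambda F(X)+O(\lambda^2).
\end{equation}
The Born-Markov solution obeys $\dot X_B=\cL X_B+\lambda F_B(X_B)$. The
identities (\ref{ident}) state that
\begin{equation}
F_B(X)+P'(X)\cL X-\cL P(X)=F(X).
\end{equation}
The variable $X'=X_B+\lambda P(X_B)$, which is (\ref{dress}), therefore
satisfies
\begin{equation}
\dot X'=\cL X'+\lambda F(X_B)+\lambda^2P'(X_B)F_B(X_B).
\end{equation}
Since $F$ is Lipschitz, this is again of the form (\ref{common}).
Subtracting the two equations and using $\|e^{\cL t}\|=1$, we find
\begin{equation}
\|X'(t)-X(t)\|\le C_1\lambda+C_2\lambda^2t
+C_3\lambda\int_0^t\|X'(\tau)-X(\tau)\|\,d\tau .
\end{equation}
Gronwall's inequality gives $\|X'-X\|\le(C_1+C_2T)e^{C_3T}\lambda$ for
$t\le T/\lambda$, and we also have $\|X'-X_B\|\le C_1\lambda$. These
estimates hold as long as $X_B$ and $X'$ remain in the chosen set. For
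small $\lambda$ they prevent either from reaching its boundary, so they
hold on the whole interval. This proves (\ref{bound}).

\section{Determination of the stationary solutions}\label{AppB}

\subsection{Balance of a single family}

Suppose that the $a_\nu$ of a family are distinct, and that $\rho>0$. If
its contribution to (\ref{SOS}) vanishes, then
$\sum_\nu(1-v_\nu^2)B_\nu^{ij}/(v_\nu^2+\zeta)=0$ for all $i$, $j$ and
$\zeta>0$. The poles are distinct, so each residue is zero. In operator
form this reads
\begin{equation}\label{db}
\rho B_\nu=e^{a_\nu}B_\nu\rho .
\end{equation}
When (\ref{db}) holds, the family and its reverse cancel in both equations
of motion, as follows.

\smallskip\noindent
1. Let $\tau_{\nu\nu'}=\Tr B_\nu^\dagger\rho B_{\nu'}$. By (\ref{db}) and
its adjoint, $\Tr\rho B_\nu^\dagger B_{\nu'}$ equals both
$e^{-a_{\nu'}}\tau_{\nu\nu'}$ and $e^{-a_\nu}\tau_{\nu\nu'}$. Hence
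$\tau_{\nu\nu'}=0$ for $\nu\ne\nu'$, and the cross terms of both
directions drop out of $\Tr\rho J[\chi]$. The diagonal terms of the two
directions are $\pm e^{-a_\nu}\tau_{\nu\nu}\Delta_\nu\chi$, and they
cancel.

\smallskip\noindent
2. The rule (\ref{rule}) satisfies
$\theta_{\nu\nu'}e^{-a_{\nu'}}+\theta_{\nu'\nu}e^{-a_\nu}
=e^{-(a_\nu+a_{\nu'})/2}$. Therefore
\begin{equation}
G\rho+\rho G^\dagger=\sum_{\nu\nu'}e^{-(a_\nu+a_{\nu'})/2}
B_\nu^\dagger\rho B_{\nu'}=\bar L\rho\bar L^\dagger .
\end{equation}
The same holds with the two directions interchanged, so the loss term of
each cancels the gain term of the other.

\smallskip
For the state (\ref{gibbs}) we have $a_\nu=\beta(\nu-q\mu)$, and
(\ref{db}) holds. Also $[H,\rho]$, $\{f,\eps\}$ and $\cC[f]$ vanish, so
this state is stationary.

\subsection{The vapor}

In any stationary solution $\sigma_{\rm UU}=\sigma=0$. For orthogonal
vectors ${\bf p},{\bf p}'$ and small $\delta$, the collision of $\bK$ and
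$\bK+\delta({\bf p}+{\bf p}')$ into $\bK+\delta{\bf p}$ and
$\bK+\delta{\bf p}'$ is allowed. Letting $\delta\to0$ in
$y+y_2=y_3+y_4$ shows that the Hessian of $y$ in $\bK$ is a multiple of
the identity. By the symmetry of third derivatives, this multiple does
not depend on $\bK$. Hence
\begin{equation}
y=y_0(\bx)+{\bf b}(\bx)\cdot\bK+\beta(\bx)K^2/2m,
\end{equation}
where $\beta>0$ because $f$ decays.

Two members of a family, with $|\bK_1|=K$ and $K'$, can have the same $a$
only if ${\bf b}\cdot\hat\bK_1=-\beta(K+K')/2m$. This excludes at most a
circle of directions $\hat\bK_1$. There are finitely many frequencies
$\nu$, so the $a_\nu$ are distinct for almost every family. Thus
(\ref{db}) holds, and $\Tr\rho J[\chi]=0$ for all $\chi$.

Since $\cC[f]=0$ as well, (\ref{BE}) reduces to $\{y,\eps\}=0$. This is a
polynomial identity in $\bK$, and its coefficients give
\begin{equation}
\nabla\beta=0,\qquad\partial_ib_j+\partial_jb_i=0,\qquad
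\nabla y_0=\beta\nabla V,\qquad{\bf b}\cdot\nabla V=0 .
\end{equation}
The field ${\bf b}$ therefore generates a rigid motion which preserves
the confining potential $V$. It vanishes under either assumption of
Sect.~\ref{stat}, and so $y=\beta(\eps-\mu)$ for some constant $\mu$.

\subsection{The condensate band}

Both $\rho$ and $\rho_G=e^{-\beta(H-\mu N_C)}$ now satisfy (\ref{db}).
Hence $Q=\rho_G^{-1}\rho$ commutes with $B_\nu$ and $B_\nu^\dagger$ for
almost every family, and by continuity for every family.

Fix $\nu$ and $\br$. We can choose three large magnitudes $|\bK_l|$, at
which $\eta>0$, which give a growth collision with energy transfer $\nu$.
As their directions vary, ${\bf k}=\bK_1+\bK_2-\bK_3$ covers an open set.
On that set, by (\ref{B}),
\begin{equation}
\int d^3\bx\,w(\bx-\br)\,e^{-i{\bf k}\cdot\bx}\,
\big[Q,[\phi(\bx)]_\nu\big]=0 .
\end{equation}
The left side is an entire function of ${\bf k}$, so it vanishes
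identically, and $Q$ commutes with $[\phi(\bx)]_\nu$. Summing over $\nu$
shows that $Q$ commutes with $\phi(\bx)$, and in the same way it commutes
with $\phi^\dagger(\bx)$.

The vacuum is the only state annihilated by every $\phi(\bx)$, so it is
an eigenvector of $Q$. The creation operators generate all other states
from it. Therefore $Q$ is a multiple of the identity, and
$\rho\propto\rho_G$.

\end{document}
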